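\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathds 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}\ }

\title{Telescoping proofs of maximal, variational and jump inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Langowski, Mirek, Wright and Wr\'obel recently proved maximal,
$r$-variational and jump inequalities on $L^2$ for decreasing sequences of
positive definite, positivity-preserving contractions. We derive all three
by substitution in one telescoping inequality, with no duality and no
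dyadic decomposition. The jump constant drops from $\sqrt5$ to $2$, and the
variational constant grows like $(r-2)^{-1/2}$ instead of $(r-2)^{-1}$.
A second telescoping sum gives a short proof of their $L^p$ maximal theorem
for lacunary sequences of measures on locally compact abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proofs of the two principal
theorems of Langowski, Mirek, Wright and Wr\'obel \cite{LMWW}. The main one,
\cite[Theorem 5.1]{LMWW}, controls the maximal function, the
$r$-variations and the jumps of a monotone sequence of operators. Our proof
rests on the following observation. Let $I\ge T_1\ge\dots\ge T_N\ge0$ be
self-adjoint operators on a Hilbert space, and let $f,h_1,\ldots,h_N$ be
arbitrary vectors, with $h_0=0$. Follow the energy
$\langle T_n(f-h),f-h\rangle$, advancing $h$ and $n$ in turn. It is at most
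$\|f\|^2$ at the start, it is never negative, and it cannot increase when
$n$ advances. Adding up its losses when $h$ advances, we get
\begin{equation}\label{eq:intro}
\sum_{n=1}^N\re\big\langle T_n(2f-h_{n-1}-h_n),\,h_n-h_{n-1}\big\rangle
\le\|f\|^2.
\end{equation}
For positivity-preserving operators on $L^2(X)$, the three estimates come
from three choices of $(h_n)$ in \eqref{eq:intro}. This is carried out in
Theorem \ref{thm:hilbert}.

For martingales, the $r$-variational inequality is due to L\'epingle
\cite{Le}, and the jump inequality to Pisier and Xu \cite{PX} and Bourgain
\cite{Bou}. Such estimates were traditionally carried over to convolution
operators by comparison with a martingale, as in \cite{JSW}. The theorem of
\cite{LMWW} showed that, for monotone families, the comparison is
unnecessary. The stopping time proofs for martingales are not available at
this level of generality, where the only earlier proof we know is the one
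in \cite{LMWW}.

The other result, \cite[Theorem 3.1]{LMWW}, is an $L^p$ maximal inequality
for convolutions with probability measures on a locally compact abelian
group. Its Euclidean prototype was proved by Duoandikoetxea and Rubio de
Francia \cite{DF} using Littlewood--Paley theory. We reprove it in Theorem
\ref{thm:radon}. Sections \ref{sec:radon} and \ref{sec:hilbert} are
independent of each other, and neither relies on any statement from
\cite{LMWW}.

\subsection{Earlier work and an overview of the telescoping method}
The proof of \cite[Theorem 5.1]{LMWW} dualizes each of the three quantities
separately. The dual sums are estimated by a Cauchy--Schwarz inequality for
positive operators and summation by parts, which give one bound for the
maximal function and two further energy bounds. For variations, the dual
coefficients are also split into dyadic level sets. The proof of
\cite[Theorem 3.1]{LMWW} expands the square of the dual sum. We make the
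following changes.
\begin{itemize}
\item[(i)] We evaluate the quadratic forms at $f-h_n$ rather than at $h_n$.
The pairing with $f$ then appears as the cross term in \eqref{eq:intro}.
This removes the dualization identities and the operator Cauchy--Schwarz
inequality, and one inequality takes the place of the three bounds. In
exchange we select, at each point, one of finitely many maximizers.

\item[(ii)] We estimate $S_m$, the largest sum of $m$ increments over
nonoverlapping intervals. Jumps are obtained by letting $m$ depend on the
point. Variations are obtained by taking $m$ constant and using one
numerical inequality, so no level sets occur.

\item[(iii)] For convolutions, we telescope the $q$-th power of the dual
sum, where $q$ is the conjugate exponent. This closes the estimate at the
single exponent $q$. It removes the bilinear commutators, the auxiliary
exponents $q/2$ and $q-1$, and the interpolation between vector-valued best
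constants.
\end{itemize}

Several ingredients are borrowed. From \cite{LMWW} we take the idea of
telescoping the forms $\langle T_n\cdot,\cdot\rangle$ along step sequences
and bounding the error by the maximal function. Indeed, \eqref{eq:intro} is
the primal counterpart of the energy estimates there. The bootstrap
$B^2\le2B$ for the maximal constant and the translation estimate
\eqref{eq:translation} are also theirs, and we include proofs of both.
Hilbert space proofs of maximal inequalities for positive operators have a
long history; see \cite{St,We}.

Our sequences $(h_n)$ imitate the strategy behind Doob's upcrossing
inequality \cite{Doob}, and sums like \eqref{eq:intro} are familiar from
regret bounds in online optimization \cite{DHS}. The quantity $S_m$ is
Chanturiya's modulus of variation \cite{Ch}. Passing from $S_m$ to
variations is an elementary form of the real interpolation argument of
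\cite{PX}; see also \cite{MSZ}. Zorin-Kranich \cite{ZK1,ZK2} obtained the
rate $(r-2)^{-1/2}$ for martingales, and his argument also cancels a power
of the variation, as ours does in \eqref{eq:lorentz}. Finally, the
telescoping in (iii) comes from the classical proof of the dual Doob
inequality; see \cite{BDG,Ga}.

\subsection{Notation}
We write $[N]:=\{1,\ldots,N\}$, and $\|\cdot\|_p$ denotes the $L^p$ norm on
the space under discussion. Functions are complex-valued, and inequalities
between them hold almost everywhere. A \emph{chain of length $J\ge0$} is a
list of integers
\[
\sigma_1<\tau_1\le\sigma_2<\tau_2\le\dots\le\sigma_J<\tau_J.
\]
For a sequence $(a_n)$ and $\lambda>0$, the jump-counting function
$N_\lambda(a_n:n\in\Z)$ is the supremum of the lengths of the chains with
$|a_{\tau_j}-a_{\sigma_j}|>\lambda$ for all $j\in[J]$. The $r$-variation is
\[
V^r(a_n:n\in\Z):=\sup_{J\ge1}\ \sup_{n_0<\dots<n_J}
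\Big(\sum_{j\in[J]}|a_{n_j}-a_{n_{j-1}}|^r\Big)^{1/r}.
\]
The same definitions apply with $[N]$ in place of $\Z$.

\section{Convolutions with probability measures}\label{sec:radon}

Let $(\mu_n)_{n\in\Z}$ be Radon probability measures on a locally compact
abelian group $\G$ with Haar measure $dx$. Put
\[
T_nf(x):=\int_\G f(x-y)\,d\mu_n(y),\qquad
T_n^*g(x):=\int_\G g(x+y)\,d\mu_n(y).
\]
The multiplier of $T_n$ is
$\widehat\mu_n(\chi):=\int_\G\overline{\chi(y)}\,d\mu_n(y)$, and that of
$T_n^*$ is its complex conjugate. Suppose that $\lambda>1$, that the scales
$s_n>0$ satisfy $s_{n+1}\ge\lambda s_n$, and that for some measurable
$\rho:\widehat\G\to[0,\infty)$ and $\alpha,\beta,C_0,C_\infty>0$ we have
\begin{equation}\label{eq:fourier}
|1-\widehat\mu_n(\chi)|\le C_0\min\{1,(s_n\rho(\chi))^{\alpha}\},
\qquad
|\widehat\mu_n(\chi)|\le C_\infty\min\{1,(s_n\rho(\chi))^{-\beta}\}
\end{equation}
for all $n\in\Z$ and $\chi\in\widehat\G$. The last minimum is read as $1$
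if $\rho(\chi)=0$. For $q\in[2,\infty)$ set
\[
\kappa:=\min\{\alpha,\beta\},\qquad
a_j:=2\big(C_0C_\infty\lambda^{-\kappa j}\big)^{1/q},\qquad
L_q:=\sum_{j\ge0}a_j=\frac{2(C_0C_\infty)^{1/q}}{1-\lambda^{-\kappa/q}}.
\]

\begin{theorem}\label{thm:radon}
Under these assumptions, for every $p\in(1,\infty]$ and $f\in L^p(\G)$,
\begin{equation}\label{eq:radon}
\big\|\sup_{n\in\Z}|T_nf|\big\|_p\le C(p)\|f\|_p.
\end{equation}
One may take $C(p)=q\max\{e,L_q\}$ with $q=p/(p-1)$ if $p\le2$, and
$C(p)=C(2)^{2/p}$ if $p>2$.
\end{theorem}

This is \cite[Theorem 3.1]{LMWW}. As $p\searrow1$ our constant is $O(q^2)$,
whereas the proof there gives a constant of the form $(Cq)^{q-1}$. The weak
type $(1,1)$ estimate can fail under \eqref{eq:fourier}, even for dyadic
dilates of one measure on $\R^d$; see \cite{CHW,Zh}.

\begin{proof}[Proof of Theorem \ref{thm:radon}]
The case $p=\infty$ is trivial. The case $2<p<\infty$ follows from $p=2$,
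because $|T_nf|^{p/2}\le T_n(|f|^{p/2})$. So let $p\le2$. By positivity,
relabelling and monotone convergence, we may assume that $f\ge0$ and that
$n$ ranges over $[N]$.

Take $g\ge0$ with $\|g\|_q\le1$. Let $g_n$ be the restriction of $g$ to the
set where $n$ is the first index at which $T_nf$ is largest, and define
\[
F_k:=\sum_{n=k}^NT_n^*g_n,\qquad F:=F_1,\qquad F_{N+1}:=0.
\]
Since $\int g\max_nT_nf\,dx=\int fF\,dx$, it is enough to show that
$\|F\|_q\le q\max\{e,L_q\}$.

\step{1}
For $k\le n$ and $h\in L^q(\G)$, we claim that
\begin{equation}\label{eq:translation}
\Big(\int_\G\int_\G|T_n^*h(x-y)-T_n^*h(x)|^q\,dx\,d\mu_k(y)\Big)^{1/q}
\le a_{n-k}\|h\|_q.
\end{equation}
As $\min\{1,t^\alpha\}$ and $\min\{1,t^\beta\}$ are at most $t^\kappa$ for
all $t>0$, condition \eqref{eq:fourier} gives
$|1-\widehat\mu_k|\,|\widehat\mu_n|\le C_0C_\infty\lambda^{-\kappa(n-k)}$.
(Where $\rho=0$, the first factor vanishes.) For $q=2$, Plancherel's theorem
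shows that the double integral in \eqref{eq:translation} equals
\[
2\int_{\widehat\G}\re(1-\widehat\mu_k)\,|\widehat\mu_n|^2\,|\widehat h|^2\,d\chi
\le2C_0C_\infty\lambda^{-\kappa(n-k)}\|h\|_2^2.
\]
The linear map $h\mapsto T_n^*h(x-y)-T_n^*h(x)$ also has norm at most $2$
between the $L^\infty$ spaces. By the Riesz--Thorin theorem, its norm
between the $L^q$ spaces is at most
$2^{1-2/q}(2C_0C_\infty\lambda^{-\kappa(n-k)})^{1/q}\le a_{n-k}$.

\step{2}
Define
\[
R_k(x):=\Big(\int_\G|F_k(x-y)-F_k(x)|^q\,d\mu_k(y)\Big)^{1/q},
\qquad R:=\max_{k\in[N]}R_k.
\]
By \eqref{eq:translation} and the triangle inequality,
$\|R_k\|_q\le\sum_{n=k}^Na_{n-k}\|g_n\|_q$. Young's convolution inequality
on $\Z$ therefore yields
\begin{equation}\label{eq:R}
\|R\|_q^q\le\sum_{k\in[N]}\|R_k\|_q^q
\le L_q^q\sum_{n\in[N]}\|g_n\|_q^q\le L_q^q.
\end{equation}
Since $0\le F_k\le F$, Jensen's inequality and the triangle inequality in
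$L^q(\mu_k)$ give
\begin{equation}\label{eq:pointwise}
T_k(F_k^{q-1})(x)\le\|F_k(x-\cdot)\|_{L^q(\mu_k)}^{q-1}
\le(F(x)+R(x))^{q-1}.
\end{equation}

\step{3}
By convexity,
$F^q=\sum_k(F_k^q-F_{k+1}^q)\le q\sum_kF_k^{q-1}\,T_k^*g_k$. Integrate, and
use \eqref{eq:pointwise}, H\"older's inequality and \eqref{eq:R}:
\[
\|F\|_q^q\le q\sum_{k\in[N]}\int_\G g_k\,T_k(F_k^{q-1})\,dx
\le q\int_\G g\,(F+R)^{q-1}\,dx\le q\big(\|F\|_q+L_q\big)^{q-1}.
\]
If $\|F\|_q>qL_q$, the right-hand side is at most $eq\|F\|_q^{q-1}$. As
$\|F\|_q$ is finite, we then have $\|F\|_q\le eq$. This proves
\eqref{eq:radon}.
\end{proof}

\section{Variations and jumps of monotone operators}\label{sec:hilbert}

Let $(X,\mathcal B(X),\mu)$ be a $\sigma$-finite measure space, and write
$\langle f,g\rangle:=\int_Xf\overline g\,d\mu$. We consider bounded
self-adjoint operators $(T_n)_{n\in\Z}$ on $L^2(X)$, with the hypotheses of
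\cite{LMWW}. For every $n\in\Z$ and $h\in L^2(X)$:
\begin{enumerate}[itemsep=3pt]
\item[(H1)] $0\le\langle T_{n+1}h,h\rangle\le\langle T_nh,h\rangle\le\|h\|_2^2$;
\item[(H2)] $h\ge0$ implies $T_nh\ge0$;
\item[(H3)] $0\le h\le1$ implies $0\le T_nh\le1$.
\end{enumerate}
Applying (H2) to $|h|-\re(e^{i\theta}h)$ for rational $\theta$ shows that
$|T_nh|\le T_n|h|$. Our main result is a short proof of the following
theorem.

\begin{theorem}\label{thm:hilbert}
Suppose that \textup{(H1)} and \textup{(H2)} hold, and let $f\in L^2(X)$.
Then
\begin{align}
\big\|\sup_{n\in\Z}|T_nf|\big\|_2&\le2\|f\|_2,\label{eq:max}\\
\|V^r(T_nf:n\in\Z)\|_2&\le4\Big(\frac{r-1}{r-2}\Big)^{1/2}\|f\|_2,
\qquad 2<r<\infty.\label{eq:var}
\end{align}
If \textup{(H3)} holds as well, then
\begin{equation}\label{eq:jump}
\sup_{\lambda>0}\big\|\lambda N_\lambda(T_nf:n\in\Z)^{1/2}\big\|_2\le2\|f\|_2.
\end{equation}
\end{theorem}

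This contains \cite[Theorem 5.1]{LMWW}, where the three constants are $2$,
$\sqrt{33}\,(1-2^{-\delta})^{-1}$ and $\sqrt5$, with
$\delta:=\frac{r-2}{2(r-1)}$. Indeed, the constant in \eqref{eq:var} equals
$\sqrt{8/\delta}$, and $1-2^{-\delta}\le\delta\le\sqrt\delta$. If (H3) is
weakened to $\|T_nh\|_\infty\le K\|h\|_\infty$ for $h\in L^2\cap L^\infty$,
then dividing $u$ by $K$ in Step 4 below gives \eqref{eq:jump} with the
constant $2\sqrt K$.

The motivating example in \cite{LMWW} is $T_nf=f*t_n^{-1}\varphi(\cdot/t_n)$
on $\R$. Here $(t_n)$ is increasing, $\varphi\ge0$ has integral one, and
$\widehat\varphi$ is nonnegative, even and decreasing on $(0,\infty)$.
Plancherel's theorem gives (H1), while (H2) and (H3) are clear. The theorem
also covers conditional expectations along a decreasing filtration, and
symmetric sub-Markov semigroups along increasing times.

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
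By relabelling and monotone convergence, we may replace $\Z$ by $[N]$.
Write $Mg:=\max_{n\in[N]}|T_ng|$, and abbreviate the variation and the
jump-counting function of $(T_nf)_{n\in[N]}$ to $V^r$ and $N_\lambda$.

\step{1}
Let $h_0=0$, and let $h_1,\ldots,h_N$ be measurable with $|h_n|\le u$,
where $u\in L^2(X)$. We claim that
\begin{equation}\label{eq:key}
\re\sum_{n\in[N]}\langle T_nf,h_n-h_{n-1}\rangle
\le\frac12\|f\|_2^2+\int_XMu\sum_{n\in[N]}|h_n-h_{n-1}|\,d\mu.
\end{equation}
Put $Q_n(g):=\langle T_ng,g\rangle$. By (H1) we have
$Q_1(f-h_0)\le\|f\|_2^2$, $\,Q_{n+1}(f-h_n)\le Q_n(f-h_n)$ and
$Q_N(f-h_N)\ge0$. Hence
\[
\|f\|_2^2\ge\sum_{n\in[N]}\big(Q_n(f-h_{n-1})-Q_n(f-h_n)\big)
=\re\sum_{n\in[N]}\big\langle T_n(2f-h_{n-1}-h_n),\,h_n-h_{n-1}\big\rangle,
\]
where we used $Q_n(a)-Q_n(b)=\re\langle T_n(a+b),a-b\rangle$. By (H2),
$|T_n(h_{n-1}+h_n)|\le2Mu$, and \eqref{eq:key} follows.

\step{2}
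We prove \eqref{eq:max}. Let $B\le\sqrt N$ be the norm of $M$ on $L^2(X)$.
We may assume that $B>0$. Let $\nu(x)$ be the first index with
$|T_{\nu(x)}f(x)|=Mf(x)$, and take
\[
h_n:=\frac{T_\nu f}{2B}\,\one_{\{\nu\le n\}},\qquad u:=\frac{Mf}{2B}.
\]
At each point, $(h_n)$ makes a single step, of size $u$, at time $\nu$.
Thus \eqref{eq:key} gives
\[
\frac{\|Mf\|_2^2}{2B}\le\frac12\|f\|_2^2+\int_Xu\,Mu\,d\mu
\le\frac12\|f\|_2^2+\frac{\|Mf\|_2^2}{4B}.
\]
So $\|Mf\|_2^2\le2B\|f\|_2^2$ for every $f$. Therefore $B^2\le2B$, that is,
$B\le2$.

\step{3}
For a measurable function $m:X\to\{0,\ldots,N\}$, define
\[
S_m(x):=\max\sum_{j\in[J]}|T_{\sigma_j}f(x)-T_{\tau_j}f(x)|,
\]
the maximum being over chains in $[N]$ of length $J\le m(x)$. We claim that
\begin{equation}\label{eq:chain}
\int_Xu\,S_m\,d\mu\le\frac12\|f\|_2^2+2\int_Xm\,u\,Mu\,d\mu
\qquad\text{whenever }0\le u\in L^2(X).
\end{equation}
List the finitely many chains, and at each point choose the first one
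attaining $S_m$. This choice is measurable. Let $\varepsilon_j:=z_j/|z_j|$,
where $z_j:=T_{\sigma_j}f-T_{\tau_j}f$ and $0/0:=0$. Set
$h_n:=u\varepsilon_j$ if $\sigma_j\le n<\tau_j$, and $h_n:=0$ if there is
no such $j$. Then $h_0=0$, $|h_n|\le u$, and
\[
h_n-h_{n-1}=u\sum_{j\in[J]}\varepsilon_j
\big(\one_{\{\sigma_j=n\}}-\one_{\{\tau_j=n\}}\big).
\]
Consequently $\sum_nT_nf\,\overline{(h_n-h_{n-1})}=uS_m$ and
$\sum_n|h_n-h_{n-1}|\le2mu$, so \eqref{eq:key} gives \eqref{eq:chain}.

\step{4}
We prove \eqref{eq:jump}. In \eqref{eq:chain} take $m:=N_\lambda$ and
$u:=\frac\lambda4\one_{\{N_\lambda>0\}}$. The set
$\{N_\lambda>0\}\subseteq\{2Mf>\lambda\}$ has finite measure, so
$u\in L^2(X)$ and $N_\lambda\in L^1(X)$. We have $S_m\ge\lambda N_\lambda$
by definition, and $Mu\le\lambda/4$ by (H3). Hence
\[
\frac{\lambda^2}4\int_XN_\lambda\,d\mu
\le\frac12\|f\|_2^2+\frac{\lambda^2}8\int_XN_\lambda\,d\mu,
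\]
which says that $\lambda^2\int_XN_\lambda\,d\mu\le4\|f\|_2^2$.

\step{5}
We prove \eqref{eq:var}. In \eqref{eq:chain} let $m\in[N]$ be constant and
take $u:=S_m/(8m)$, which is in $L^2(X)$ because $S_m\le2mMf$. By Step 2,
$\int_Xu\,Mu\,d\mu\le2\|u\|_2^2$. Hence
\begin{equation}\label{eq:Sm}
\frac{\|S_m\|_2^2}{8m}\le\frac12\|f\|_2^2+\frac{\|S_m\|_2^2}{16m},
\qquad\text{that is,}\qquad \|S_m\|_2^2\le8m\|f\|_2^2.
\end{equation}
Now fix $x\in X$ and $n_0<\dots<n_J$ in $[N]$. Arrange the numbers
$|T_{n_j}f(x)-T_{n_{j-1}}f(x)|$ in decreasing order as
$b_1\ge\dots\ge b_J$, and let $v$ be their $\ell^r$ norm. Considering the
$m$ largest of them, we see that $mb_m^r\le v^r$ and $mb_m\le S_m(x)$. Thus
\begin{equation}\label{eq:lorentz}
v^r=\sum_{m\in[J]}b_m^{r-2}\,b_m^2
\le v^{r-2}\sum_{m\in[N]}m^{2/r-3}S_m(x)^2.
\end{equation}
Cancelling $v^{r-2}$ if $v>0$ and maximizing, we obtain
$(V^r)^2\le\sum_{m\in[N]}m^{2/r-3}S_m^2$. Finally, by \eqref{eq:Sm},
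\[
\|V^r\|_2^2\le8\sum_{m\ge1}m^{2/r-2}\,\|f\|_2^2
\le8\Big(1+\frac r{r-2}\Big)\|f\|_2^2=16\,\frac{r-1}{r-2}\,\|f\|_2^2.
\]
This is \eqref{eq:var}, and the theorem is proved.
\end{proof}

\end{document}
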